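\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\be}{\mathbf{e}}
\begin{document}
\title{Large System Secrecy Sum Capacity of MISO Broadcast Channels with Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the secrecy sum capacity of the Rayleigh MISO broadcast channel in which each message must be hidden from the coalition of all other users. For $K$ users and $M$ antennas growing with $K/M\to\beta$, we derive a deterministic equivalent for the rate of a precoder with correlated symbols. This rate strictly exceeds that of optimized regularized channel inversion (RCI) for every $0<\beta<2$ and every SNR. We then prove a matching converse over all codes. It determines the large-system secrecy sum capacity at every SNR when $\beta\le1$, and at every SNR above a finite threshold when $1<\beta<2$. Below that threshold, the rate is within $1.17$ bits per user of capacity. We also obtain the high-SNR capacity in closed form for every load. At $\beta=1$, its scaling factor is twice that of RCI.
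\end{abstract}

\section{Introduction}

Physical layer security uses channel noise to keep messages confidential without shared keys \cite{Wyner,CK}. In a multi-antenna downlink, the receivers of the other messages are natural eavesdroppers, which leads to the broadcast channel with confidential messages (BCC). The secrecy capacity is known for one user facing a multi-antenna eavesdropper \cite{KW}. For two users, the double binning scheme of \cite{LMSY} achieves the whole capacity region \cite{LP,LLPS}. For more users who may collude, the capacity has remained unknown.

Work on large systems has therefore concentrated on linear precoding. Extending \cite{Geraci12}, Geraci, Couillet, Yuan, Debbah and Collings \cite{GCYDC} derived a deterministic equivalent for the secrecy sum-rate of regularized channel inversion (RCI). They optimized the regularization and added a power reduction step (RCI-PR). The analysis was later extended to correlated channels \cite{GeraciCorr}, external eavesdroppers \cite{GeraciExt}, and outage probabilities \cite{ZSE}. To our knowledge, the rate in \cite{GCYDC} is the best one established for the large multiple-input single-output (MISO) BCC with colluding users.

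In this paper, we consider the same channel and optimize over all codes. Our contributions are the following.
\begin{itemize}
\item We derive an achievable per-user rate $R^\circ$, given by a saddle point in three scalars. It is strictly larger than the RCI and RCI-PR rates for all loads $0<\beta<2$ and all SNRs.
\item We prove that $R^\circ$ is the large-system secrecy sum capacity per user whenever an explicit scalar condition holds. We verify this condition at all SNRs for $\beta\le1$, and at all sufficiently large finite SNRs for $1<\beta<2$.
\item We bound the gap to capacity by $\log_2(9/4)$ bits per user in the remaining cases. We do not determine the exact capacity there.
\item We compute the high-SNR capacity for every load, and the loss of RCI-PR relative to it.
\end{itemize}

The coding scheme is the $K$-user form of Marton coding with double binning \cite{Marton,LMSY}. The converse rotates an arbitrary code into an independent Gaussian one. Such rotations are a known tool for extremal entropy inequalities \cite{WC,XC}, and are related to the doubling argument of \cite{GN}. The new steps are an auxiliary channel that handles all $K$ coalitions at once, and a sum-of-squares identity that couples their estimation errors.

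Section II describes the model and the coding scheme. Section III contains the large-system results, Section IV compares them with RCI, and Section V concludes. The longer proofs are in the appendices.

We write $(\cdot)^H$ for the conjugate transpose, $\be_k$ for the $k$-th unit vector, and $[\cdot]^+=\max(\cdot,0)$. For a $K\times n$ random matrix $A$, $A_k$ is its $k$-th row and $A_{-k}$ collects the other rows. For random matrices or rows with $n$ columns, we set $(A,B)=\frac1n\re\E\tr(AB^H)$, $\|A\|^2=(A,A)$, and $\mmse(A|B)=\|A-\E[A|B]\|^2$.

\section{System Model}

\subsection{MISO Broadcast Channel with Confidential Messages}

A base station with $M$ antennas serves $K$ single-antenna users. Over $n$ channel uses, the users receive the rows of
\begin{equation}
Y=S+Z,\qquad S=\sqrt\rho\,\bH X,\qquad \|X\|^2\le1 ,
\end{equation}
where $\rho$ is the SNR. The noise $Z$ and the $K\times M$ matrix $\bH$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. The channel is constant over the block and known to all terminals.

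A stochastic encoder maps independent uniform messages $W_1,\dots,W_K$ to $X$. The rates $(R_1,\dots,R_K)$ are achievable if, as $n\to\infty$, each user $k$ decodes $W_k$ from $Y_k$ with vanishing error probability and $\frac1nI(W_k;Y_{-k})\to0$. The secrecy sum capacity $C_s$ is the supremum of the achievable values of $\sum_kR_k$.

Let $\bG=\bH\bH^H/M$, with pseudoinverse $\bG^\dagger$. The columns of $S$ lie in the range of $\bG$, and
\begin{equation}
(S,\bG^\dagger S)\le\rho M. \label{eq:power}
\end{equation}

\subsection{Achievable Secrecy Sum-Rates}

RCI applies a linear map to independent symbols. We allow the symbols to be correlated, which makes the encoder nonlinear in the users' codewords.

\begin{Proposition}\label{prop:marton}
Let $U\sim\mathcal{CN}(0,\Sigma)$ with $\Sigma\succ0$, and let the channel input be a linear function of $U$ with power at most one. Then
\begin{equation}
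C_s\ge\sum_{k=1}^K\big[I(U_k;Y_k)-I(U_k;U_{-k},Y_{-k})\big]^+ .
\end{equation}
\end{Proposition}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\section{Large System Analysis}

In this section, we let $K,M\to\infty$ with $K/M\to\beta\in(0,2)$, and set $P=\rho/\beta$. Let $\mu$ be the limiting spectral law of $\bG$. This is the Marchenko--Pastur law with mean one, which has an atom of mass $1-1/\beta$ at zero when $\beta>1$. We write $\av f=\int f(\lambda)\,d\mu(\lambda)$ and $\Var f=\av{f^2}-\av f^2$.

We use two standard facts \cite{BS}. First, almost surely, all eigenvalues of $\bG$ are within $o(1)$ of the support of $\mu$, and
\begin{equation}
\max_k|f(\bG)_{kk}-\av f|\to0\quad\text{for every continuous } f. \label{eq:diag}
\end{equation}
Uniformity in $k$ follows from concentration of the Haar eigenvectors and a union bound. Second, for $z>0$, $u=\lambda/(\lambda+z)$ and $\eta=\av u$, the Marchenko--Pastur equation reads $z=(1-\eta)(1-\beta\eta)/\eta$. Differentiating it gives
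\begin{equation}
\av{u(1-u)}=-z\frac{d\eta}{dz}=\frac{\eta(1-\eta)(1-\beta\eta)}{1-\beta\eta^2}. \label{eq:MP}
\end{equation}

\subsection{Optimal Precoder and Symbol Covariance}

Choose $\Sigma=\tau(\bG)^{-1}$ and precode so that $S=x(\bG)U$, for real functions $x$ and $\tau$. Then
\begin{equation}
\begin{aligned}
\mmse(U_k|Y_k)&\le\E|U_k-Y_k|^2=1+\big((1-x)^2/\tau\big)(\bG)_{kk},\\
\mmse(U_k|U_{-k},Y_{-k})^{-1}&=\tau(\bG)_{kk}+x^2(\bG)_{kk}-x(\bG)_{kk}^2 .
\end{aligned}\label{eq:vars}
\end{equation}
We are thus led to minimize
\begin{equation}
J(x,\tau)=\big(\av\tau+\Var x\big)\big(1+\av{(1-x)^2/\tau}\big)\quad\text{subject to}\quad\av{x^2/(\lambda\tau)}\le P, \label{eq:primal}
\end{equation}
over bounded $x$ with $x(0)=0$ and bounded $\tau$ with $\inf\tau>0$. Here $x^2/\lambda$ is read as zero at $\lambda=0$.

For $\xi\ge0$, $d\in\mathbb R$ and $c>0$, define
\begin{equation}
\Phi(\xi,d,c)=\Big\langle\min_x\Big\{\sqrt{(1-x)^2+\xi x^2/\lambda}+\frac{(x-d)^2}{2c}\Big\}\Big\rangle+\frac c2(1-\xi P), \label{eq:Phi}
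\end{equation}
where $x=0$ is imposed at $\lambda=0$, and let
\begin{equation}
m=\inf_{d,c}\sup_\xi\Phi(\xi,d,c),\qquad R^\circ=-2\log_2m . \label{eq:R}
\end{equation}

\begin{Lemma}\label{lem:saddle}
The function $\Phi$ has a saddle point with $\xi>0$, $0<d<1$ and $c>0$, and $0<m<1$. Let $x(\lambda)$ be the minimizer in \eqref{eq:Phi} at this point, and put
\begin{equation*}
t=\sqrt{(1-x)^2+\xi x^2/\lambda},\quad\tau=ct,\quad\alpha=\frac{1-x}t,\quad y=x-d,\quad\gamma=\alpha-\frac yc,\quad v=\av{y^2}.
\end{equation*}
These functions of $\lambda$ are continuous on $[0,\infty)$, with $0\le x<1$ and $0<\alpha\le1$, and
\begin{gather}
\gamma=\frac{\xi x}{\lambda t}\ \ (\lambda>0),\qquad t=\alpha-\frac{xy}c,\qquad1-\alpha^2=\frac{x\gamma}t, \label{eq:point}\\
\av y=0,\quad\av{x\alpha}=c,\quad\av\alpha=m,\quad\av{x^2/(\lambda\tau)}=P,\quad v=c^2(1-\xi P). \label{eq:means}
\end{gather}
The pair $(x,\tau)$ solves \eqref{eq:primal}, and the minimum equals $m^2$.
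\end{Lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

We keep the notation of Lemma \ref{lem:saddle} for the rest of the paper.

\subsection{Deterministic Equivalent of the Secrecy Sum Capacity}

\begin{Theorem}\label{thm:ach}
Let $\rho>0$ and $0<\beta<2$. Then $\liminf C_s/K\ge R^\circ>0$ almost surely.
\end{Theorem}
\begin{IEEEproof}
Transmit $\rho^{-1/2}M^{-1}\bH^H\bG^\dagger x(\bG)U$ with $\Sigma=\tau(\bG)^{-1}$. By \eqref{eq:means} its power tends to one, so a rescaling by $1+o(1)$ meets the constraint. Now apply Proposition \ref{prop:marton}, \eqref{eq:diag}, \eqref{eq:vars}, and $J(x,\tau)=m^2$.
\end{IEEEproof}

Our main result is the matching converse.

\begin{Theorem}\label{thm:cap}
Let $\rho>0$ and $0<\beta<2$. If
\begin{equation}
\alpha(\lambda)\ge2m-1\quad\text{for all }\lambda\text{ in the support of }\mu, \label{eq:cond}
\end{equation}
then
\begin{equation}
\frac{C_s}K\stackrel{\mathrm{a.s.}}{\longrightarrow}R^\circ,\quad\text{as }M\to\infty .
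\end{equation}
Condition \eqref{eq:cond} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\beta\le1$ and $\rho$ is arbitrary;
\item[(ii)] $1<\beta<2$ and $\rho\ge\rho_0(\beta)$, for some finite $\rho_0(\beta)$;
\item[(iii)] $R^\circ\ge2$ bits.
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}
The converse is proved in Appendix C, and the three cases are verified in Appendix D.
\end{IEEEproof}

\begin{Remark}
For $\beta\ge2$ we have $C_s/K\to0$. Indeed, the single-user capacity in \cite{KW} gives $R_k\le[\log_2(\pi_k/(1-\pi_k))]^+$ at any power, where $\pi_k$ is the $k$-th diagonal entry of the projector onto the range of $\bH$. By \eqref{eq:diag}, $\pi_k\to1/\beta$ uniformly in $k$.
\end{Remark}

\subsection{An Upper Bound for All Network Loads}

The next bound does not require \eqref{eq:cond}. Let $b(\lambda)=\min(1,\sqrt{z/\lambda})$, where $z>0$ solves $\av{(1/b-1)/\lambda}=P$. Since $b^2\lambda=z$ wherever $b<1$, this means that $zP=\av b-\av{b^2}$.

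\begin{Proposition}\label{prop:gap}
Almost surely, $\limsup C_s/K\le-\log_2\av b$. Moreover,
\begin{equation}
\av b\le m^2\le(\av b+\Var b)(1+\av b)\le\tfrac94\av b. \label{eq:sandwich}
\end{equation}
In particular, $\limsup C_s/K\le R^\circ+\log_2(9/4)$.
\end{Proposition}
\begin{IEEEproof}
Fano's inequality and secrecy give $nR_k\le I(S;Y_k|Y_{-k})+o(n)$. The Gaussian entropy bound then gives
\[
R_k\le\log_2\big(\|(b(\bG)Y)_k\|^2/b(\bG)_{kk}^2\big)+o(1).
\]
Since $b^2\lambda\le z$, \eqref{eq:power} yields $\|b(\bG)Y\|^2\le K(\av{b^2}+zP+o(1))=K(\av b+o(1))$. Jensen's inequality proves the first claim, and Theorem \ref{thm:ach} then gives $\av b\le m^2$.

The pair $(1-b,b)$ is feasible in \eqref{eq:primal}, which gives the second inequality in \eqref{eq:sandwich}. The third follows from $\Var b\le\av b-\av b^2$.
\end{IEEEproof}

\section{Performance Comparison}

\subsection{Finite SNR}

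\begin{Proposition}
For all $\rho>0$ and $0<\beta<2$, $R^\circ$ is strictly larger than the large-system per-user secrecy rates of the optimized RCI and RCI-PR precoders of \cite{GCYDC}.
\end{Proposition}
\begin{IEEEproof}
These precoders correspond to feasible pairs with $x'\propto\lambda/(\lambda+\xi')$ and constant $\tau'$. If their rate is positive, scale $U$ so that $\E[U_k|Y_k]=Y_k$ in the limit. Then \eqref{eq:vars} is tight and the rate is $-\log_2J(x',\tau')$.

Suppose that $J(x',\tau')=m^2$. Then \eqref{eq:weak} holds with equality at the saddle value of $\xi$. Hence, almost everywhere, $x'$ is the pointwise minimizer for $(\xi,d',c')$, and the constant $t'=\tau'/c'$ satisfies
\[
t'^2=(1-x')^2+\xi x'^2/\lambda,\qquad t'^2+t'x'(x'-d')/c'=1-x'.
\]
By the second equation, $x'$ takes at most two values. It is nonzero for $\lambda>0$, so the first equation fails on the continuous part of $\mu$.
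\end{IEEEproof}

\subsection{High SNR}

\begin{Theorem}\label{thm:high}
As $\rho\to\infty$, the large-system secrecy sum capacity per user is
\begin{equation}
R^\circ=o(1)+\begin{cases}
\log_2\dfrac\rho\beta-2\log_2\av{\lambda^{-1/2}}&\text{for }\beta<1,\\[2mm]
\log_2\rho-2\log_2\Big(\dfrac2\pi\ln\rho\Big)&\text{for }\beta=1,\\[2mm]
2\log_2\dfrac{\beta}{\beta-1+\sqrt{\beta-1}}&\text{for }1<\beta<2.
\end{cases}
\end{equation}
\end{Theorem}
\begin{IEEEproof}
By Theorem \ref{thm:cap}, the capacity is $R^\circ$ for large $\rho$. For $\beta<1$ and large $P$, we have $b=\sqrt{z/\lambda}$ on the support, with $\sqrt z=\av{\lambda^{-1/2}}/(P+\av{\lambda^{-1}})$.

For $\beta=1$, $\sqrt\lambda$ has density $\sqrt{4-s^2}/\pi$ on $[0,2]$. Thus $\av b\sim\sqrt z\ln(1/z)/\pi$ and $\av{b^2}=O(\sqrt z)$. From $zP\sim\av b$ we obtain $\av b\sim(2\ln P/\pi)^2/P$.

In both cases $\av b\to0$ and $\Var b=o(\av b)$, so \eqref{eq:sandwich} gives $m^2\sim\av b$. The limit for $1<\beta<2$ is \eqref{eq:minf}.
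\end{IEEEproof}

The corresponding per-user rates of RCI-PR are $\log_2\frac{(1-\beta)\rho}\beta$, $\frac12\log_2\frac{27\rho}{64}$, and $\log_2\frac{\beta^2}{4(\beta-1)}$ \cite[Theorem 3]{GCYDC}. For $\beta<1$, RCI-PR therefore loses $\log_2(\av{\lambda^{-1}}/\av{\lambda^{-1/2}}^2)$ bits per user. For $\beta=1$, it attains half of the optimal scaling factor. For $1<\beta<2$, it loses $2\log_2\frac2{1+\sqrt{\beta-1}}$ bits per user. As $\beta\uparrow2$, the high-SNR capacity is of order $2-\beta$, whereas the RCI-PR rate is of order $(2-\beta)^2$.

\begin{Remark}
At $\beta=1$, the capacity per user also exceeds the single-user benchmark $\frac12\log_2\rho$ used in \cite{GCYDC}. That benchmark comes from a scaling in \cite{KW} with transmit power $\rho/M$. It does not bound the rate of a user who benefits from the whole transmitted signal.
\end{Remark}

\section{Conclusion}

We determined the large-system secrecy sum capacity of the MISO BCC with colluding users at every SNR for $\beta\le1$, and above a finite SNR threshold for $1<\beta<2$. It is achieved by precoding correlated Gaussian symbols, and it is strictly larger than the RCI rate. The exact capacity remains open when $1<\beta<2$ and \eqref{eq:cond} fails. There we have shown only that $R^\circ$ is achievable and within $\log_2(9/4)$ bits per user of capacity.

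\appendices

\section{Proof of Proposition \ref{prop:marton}}

We use the random binning method of \cite{YAG}. Reduce the power slightly, and replace each $U_k$ by a fine finite quantization $\hat U_k$ before precoding. The term $I(\hat U_k;Y_k)$ is lower semicontinuous under refinement. The term $I(\hat U_k;\hat U_{-k},Y_{-k})$ is at most $I(U_k;U_{-k})+\log(1+l_k\mmse(\hat U_k|\hat U_{-k}))$, where $l_k$ is the power gain from $U_k$ to $Y_{-k}$. The upper limit of this bound is at most $I(U_k;U_{-k},Y_{-k})$. It therefore suffices to treat finite alphabets.

Draw $U^n$ i.i.d. For each user with a positive target rate, bin $U_k^n$ at random into indices $(W_k,W_k')$ with rates satisfying
\[
R_k'>H(U_k|Y_k),\qquad R_k+R_k'<H(U_k|U_{-k},Y_{-k}).
\]
By Slepian--Wolf coding, $U_k^n$ is decodable from $(Y_k^n,W_k')$. By privacy amplification, $(W_k,W_k')$ is within $o(1)$ in total variation of being uniform and independent of $(U_{-k}^n,Y_{-k}^n)$. Both facts need only the law of large numbers for the conditional information densities, so continuous outputs are allowed. In particular, all the indices are asymptotically jointly uniform.

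Now draw the indices uniformly, make $W'$ public, and let the encoder sample $U^n$ given the indices. This changes the joint law by $o(1)$ in total variation. We can then fix the binning and $W'$ so that the error probabilities, the total variation leakages, and the probability of exceeding the power constraint all vanish. Replace the codewords of excessive power by zero. Vanishing total variation leakage implies $I(W_k;Y_{-k}^n)=o(n)$.

\section{Proof of Lemma \ref{lem:saddle}}

Let $(x',\tau')$ be feasible, and let $A$ and $B$ be the two factors of $J(x',\tau')$. Put $d'=\av{x'}$, $c'=\sqrt{A/B}$ and $t'=\tau'/c'$. For every $\xi\ge0$,
\begin{equation}
\sqrt J=\frac{A}{2c'}+\frac{c'B}2\ge\frac12\Big\langle t'+\frac{(1-x')^2+\xi x'^2/\lambda}{t'}\Big\rangle+\frac{\Var x'}{2c'}+\frac{c'}2(1-\xi P)\ge\Phi(\xi,d',c'). \label{eq:weak}
\end{equation}
Hence $J\ge m^2$. By \eqref{eq:MP}, $u=\lambda/(\lambda+1-\beta/2)$ has mean $1/2$ and variance $\sigma^2=\beta/(16-4\beta)<1/4$. For small $\epsilon$, the pair $(\epsilon u,\epsilon\sigma)$ is feasible and has $J=1-\epsilon(1-2\sigma)+O(\epsilon^2)$. Thus $m<1$.

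The function $\Phi$ is continuous, concave in $\xi$, and convex in $(d,c)$. It tends to $-\infty$ as $\xi\to\infty$, locally uniformly, and it does not increase when $d$ is projected onto $[0,1]$. Taking $\xi=0$ and $\xi=c^{-1/2}$ gives
\[
\sup_\xi\Phi\ge\max\big\{c/2,\ \av{(1+\lambda\sqrt c)^{-1/2}}-\sqrt cP/2\big\}.
\]
The second term tends to $1>m$ as $c\to0$. So the infimum in \eqref{eq:R} is attained with $d\in[0,1]$ and $c>0$, and the minimax theorem provides a saddle point. Stationarity in $d$ and $c$ gives $\av y=0$ and $v=c^2(1-\xi P)$.

Suppose that $\xi=0$. Then $x=x_0=\min(1,d+c)$ for $\lambda>0$, and $v=c^2>0$ forces $\beta>1$. With $p=1/\beta>1/2$, we get $d+c=x_0(p+\sqrt{p(1-p)})>x_0$, so $d+c>1$. In this case $\Phi(\xi,d,c)-\Phi(0,d,c)$ is positive and of order $\sqrt\xi$ for small $\xi$, which contradicts maximality. Hence $\xi>0$.

For $\lambda>0$, the inner problem is smooth and strictly convex, with its minimizer in $(0,1)$. Its stationarity condition is the first identity in \eqref{eq:point}. The other two follow from $t^2=(1-x)^2+xt\gamma$. They show that $x=\lambda t\gamma/\xi\to0$ and $\alpha,t\to1$ as $\lambda\to0$.

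Stationarity in $\xi$ gives $\av{x^2/(\lambda t)}=cP$. Equivalently, $\av{x\gamma}=c\xi P=c-v/c$, so $\av{x\alpha}=c$. The saddle value is $m=\av t+v/c=\av\alpha>0$. Finally,
\begin{equation}
\av\tau+v=cm,\qquad1+\av{(1-x)^2/\tau}=1+\av{(1-x)\alpha}/c=m/c, \label{eq:factors}
\end{equation}
so $J(x,\tau)=m^2$.

\section{Proof of the Converse in Theorem \ref{thm:cap}}

We use nats, and denote differential entropy by $\mathsf h$. Fix a sequence of channels with the almost sure properties listed in Section III. A function $f(\lambda)$ applied to a matrix or vector stands for $f(\bG)$. All $o(\cdot)$ and $O(\cdot)$ terms in $K$ are uniform in the user, the block length, the code, and the angle $\varphi$ introduced below.

\subsection{Auxiliary Functions}

By \eqref{eq:point} and $\alpha t=1-x$,
\begin{equation}
p_x(z):=z^2-\frac{x(x-d)}cz-(1-x)=(z-\alpha)(z+t). \label{eq:quad}
\end{equation}
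Define $\delta=d-c$, $\omega=c(1-m)$, $\nu=\omega+v$, and
\[
\theta=\frac{c+y}{1+\alpha},\qquad\ell=\theta-y,\qquad\psi=\theta(x-\theta),\qquad\chi=\psi-\frac{2\delta y}{2-\delta},\qquad\psi_0=\frac{2\delta c}{2-\delta}.
\]

\begin{Lemma}\label{lem:aux}
We have $d\sqrt{1-d}\le c\le\min(d,\sqrt{1-d})$. For all $\lambda\ge0$,
\[
y\le c,\qquad\theta x=c-\tau,\qquad\ell x=c(1-\alpha),\qquad|\psi-\psi_0|\le\chi .
\]
Moreover, $\av{\theta x}=\nu$, $\av{\ell x}=\omega$, $\av\ell=\av\theta>0$, and $\av\chi=\av\psi>0$.
\end{Lemma}
\begin{IEEEproof}
Since $\alpha\le1$, we have $c=\av{x\alpha}\le d$. Also $p_x(1)=x(c-y)/c\ge0$, so $y\le c$. Since $\av{x(\alpha-c/d)}=0$, some point has $\alpha\le c/d$. At that point $0\le p_x(c/d)=c^2/d^2-(1-d)-y^2/d$, which gives the lower bound on $c$. Put $g=x\alpha/c$, so that $\av g=1$. Wherever $g\ge1$, \eqref{eq:quad} gives
\begin{equation}
c^2g^2/x^2=\alpha^2=1-x+yg\le(1-d)g. \label{eq:g}
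\end{equation}
Such a point exists, so $c^2\le1-d$.

The formulas for $\theta x$ and $\ell x$ follow from $c(1-t)(1+\alpha)=x(c+y)$ and \eqref{eq:point}. Their means follow from \eqref{eq:factors}. In particular, $\ell>0$. Since $x-\theta=\alpha\theta+\delta$, we get $\av\psi=\av{\alpha\theta^2}+\delta\av\theta>0$.

The inequality $\psi-\psi_0\le\chi$ follows from $y\le c$. For the other side, $\ell=c-\alpha\theta$ and $\ell x=c(1-\alpha)$ imply $1-\alpha-\delta=\theta(1+\alpha-g)$. Hence
\[
\frac{\chi+\psi-\psi_0}2=\theta\Big(\alpha\theta+\delta-\frac{\delta(1+\alpha)}{2-\delta}\Big)=\frac{\theta^2\,[\,2\alpha-\delta(g-1)\,]}{2-\delta}.
\]
This is nonnegative if $g\le1$. If $g>1$, then \eqref{eq:g} and $1-d\le c^2/d^2$ give $g\le x^2/d^2$. Therefore $\delta(g-1)\le g(x^2-d^2)/x^2\le2cg/x=2\alpha$.
\end{IEEEproof}

\subsection{An Auxiliary Channel}

For an input $s\in\mathbb C^K$, let coalition $k$ observe
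\begin{equation}
s_{-k}+z'_{-k}\quad\text{and}\quad(\ell s)_k+\sqrt\omega\,z'', \label{eq:auxobs}
\end{equation}
with independent standard Gaussian noises.

\begin{Lemma}\label{lem:sim}
There is $\epsilon_K\to0$ with the following property. Let $N\sim\mathcal{CN}(0,C)$ with $C=\theta^2+\chi+\epsilon_KI$. For every $k$, each of the two channels $s\mapsto(\theta s+N)_k$ and $s\mapsto(\theta s+N)_{-k}$ is a degraded version of \eqref{eq:auxobs}. Moreover, $C_{kk}=\nu+o(1)$.
\end{Lemma}
\begin{IEEEproof}
Solving \eqref{eq:auxobs} for $s$ gives $s+N'$, where $N'_{-k}=z'_{-k}$ and $N'_k=(\sqrt\omega z''-\sum_{j\ne k}\ell_{kj}z_j')/\ell_{kk}$. For $r\in\mathbb C^K$, put $\zeta=(\theta r)_k/\ell_{kk}$. Using $\ell\theta=d\theta-\psi$ and $\av{\ell^2}+\omega-2d\av\ell=-\av\psi$, we find
\[
\E|r^H\theta N'|^2=|\theta r-\zeta\ell\be_k|^2+\omega|\zeta|^2=r^H\theta^2r+2\re\big(\bar\zeta(\psi r)_k\big)-|\zeta|^2\av\psi+o(|r|^2).
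\]
For $r=\be_k$, this is $\av{\theta^2}+\av\psi+o(1)=\nu+o(1)$. For $r_k=0$, the two terms containing $\zeta$ sum to at most
\[
\frac{|((\psi-\psi_0)r)_k|^2}{\av\psi}\le\frac{\chi_{kk}}{\av\psi}\,r^H\chi r=(1+o(1))\,r^H\chi r,
\]
by Lemma \ref{lem:aux} and Cauchy--Schwarz. In both cases the variance is at most $r^HCr$ for a suitable $\epsilon_K\to0$. Adding independent Gaussian noise to $\theta(s+N')$ therefore simulates either channel.
\end{IEEEproof}

\subsection{The Interpolation}

Take any code $(W,S)$. Independently, draw $\tilde U$ with $n$ i.i.d.\ columns $\mathcal{CN}(0,\tau^{-1})$, and let $\tilde S=x\tilde U$. For $0\le\varphi\le\pi/2$, define
\[
S^+=S\cos\varphi+\tilde S\sin\varphi,\qquad S^-=-S\sin\varphi+\tilde S\cos\varphi .
\]
By \eqref{eq:power} and \eqref{eq:means},
\begin{equation}
(S^+,\bG^\dagger S^+)\le KP+o(K),\qquad\|S^\pm\|^2=O(K). \label{eq:powerplus}
\end{equation}
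Let $Z,Z',Z''$ be standard Gaussian noises and let $N$ have i.i.d.\ columns as in Lemma \ref{lem:sim}, all independent. From now on, put
\[
Y=S^++Z,\qquad T=\theta S^-+N,\qquad Y'=S^-+Z',\qquad L=\ell S^-+\sqrt\omega Z''.
\]
With $\Omega_k=(W_k,\tilde U_k)$, $A_k=(Y_k,T_k)$ and $B_k=(Y_{-k},Y'_{-k},L_k,\Omega_{-k})$, define
\[
f(\varphi)=\frac1n\sum_k\big[I(\Omega_k;A_k)-I(\Omega_k;B_k)\big].
\]

We first record the covariances of one column of the Gaussian copy. Let $\tilde Y_k=\tilde S_k+Z_k$, $\tilde T_k=(\theta\tilde S+N)_k$, and $s_0=1+\av{x^2/\tau}$. By \eqref{eq:means}, $\av{x/\tau}=s_0$ and $\av{1/\tau}=s_0+m/c$. Up to $o(1)$, the covariance $\Gamma$ of $(\tilde Y_k,\tilde T_k)$ is thus
\begin{equation}
\Gamma_{11}=s_0,\qquad\Gamma_{12}=cs_0-d,\qquad\Gamma_{22}=c^2s_0-\omega, \label{eq:Gamma}
\end{equation}
and $\tilde U_k$ has covariance $s_0$ with $\tilde Y_k$ and $\Gamma_{22}/c$ with $\tilde T_k$. In the limit, the estimates of $\tilde U_k$ from $\tilde Y_k$ and from $\tilde T_k$ are therefore $\tilde Y_k$ and $\tilde T_k/c$, with error variances $m/c$ and $1/c$. Given $\tilde U_{-k}$ and the observation \eqref{eq:auxobs} of $\tilde S$, the error variance tends to $(\av\tau+v+\omega)^{-1}$, which is also $1/c$.

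At the two endpoints, the code and the Gaussian copy contribute separately to $f$. At $\varphi=0$, the copy contributes $o(K)$, because the last two variances agree. At $\varphi=\pi/2$, the code contributes at most zero, because $T_k$ is degraded with respect to $(Y'_{-k},L_k)$. Hence
\begin{align}
f(0)&=\frac1n\sum_k\big[I(W_k;S_k+Z_k)-I(W_k;S_{-k}+Z_{-k},W_{-k})\big]+o(K), \label{eq:f0}\\
f(\pi/2)&\le-2K\ln m+o(K). \label{eq:f1}
\end{align}

\subsection{The Derivative}

\begin{Lemma}\label{lem:rot}
Suppose that, given $S$ and side information $\mathcal C$, the columns of $\tilde S$ are independent Gaussian vectors with covariance $\Sigma$ and with means determined by $\mathcal C$. Let $O=(\mathbf AS^++Z_A,\mathbf BS^-+Z_B)$, with independent standard noises. Put
\[
\Delta=\mathbf A^H\mathbf A-\mathbf B^H\mathbf B,\qquad\Pi=(I+\Sigma\mathbf B^H\mathbf B)^{-1}\Sigma,\qquad\varepsilon^\pm=S^\pm-\E[S^\pm|O,\mathcal C],
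\]
and let $E=\frac1n\E[\varepsilon^+\varepsilon^{+H}]$ and $E'=\frac1n\E[\varepsilon^-\varepsilon^{+H}]$. For $0<\varphi<\pi/2$,
\begin{equation}
\frac1n\frac{d}{d\varphi}\mathsf h(O|\mathcal C)=2\re\tr(\Delta E')=2\tan\varphi\;\tr\big[\Delta\Pi-(\Delta+\Delta\Pi\Delta)E\big]. \label{eq:rot}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
The derivative of the output entropy of a Gaussian channel is twice the inner product of the error in estimating the noiseless output with the derivative of that output \cite{PV}. Since $dS^\pm/d\varphi=\pm S^\mp$, the first equality follows.

For the second, shift $\tilde S$ along the range of $\Sigma$, and shift the noises so that $O$ stays fixed. Then $\varepsilon^+$ moves by $\sin\varphi$ times the shift. Gaussian integration by parts in these directions gives
\[
\tfrac1n\E\big[\big(\tilde S-\Sigma(\mathbf A^HZ_A\sin\varphi+\mathbf B^HZ_B\cos\varphi)\big)\varepsilon^{+H}\big]=\Sigma\sin\varphi .
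\]
Now $\tilde S=S^+\sin\varphi+S^-\cos\varphi$, and $\varepsilon^+$ is orthogonal to every function of $(O,\mathcal C)$. Thus
\[
(I+\Sigma\mathbf A^H\mathbf A)E\sin\varphi+(I+\Sigma\mathbf B^H\mathbf B)E'\cos\varphi=\Sigma\sin\varphi ,
\]
that is, $E'=\tan\varphi\,[\Pi-(I+\Pi\Delta)E]$.
\end{IEEEproof}

Note that $\Pi$ is the conditional covariance of a column of $\tilde S$ given $\mathcal C$ and a noisy observation through $\mathbf B$. In the computations below we replace diagonal entries by their limits. By \eqref{eq:diag} and \eqref{eq:powerplus}, the resulting errors sum over $k$ to $o(K)$.

\emph{User terms.} Write $I(\Omega_k;A_k)=\mathsf h(A_k)-\mathsf h(A_k|\Omega_k)$, and mark the two terms by the indices $0$ and $1$. In both, $\Delta=\be_k\be_k^H-\theta\be_k\be_k^H\theta/\nu$. The covariance of $\tilde S$ with $\tilde U_k-\tilde T_k/c$ is $x\be_k/c$. Hence
\[
\Pi_0-\Pi_1=x\be_k\be_k^Hx/c,\qquad\Delta x\be_k=(d-\theta)\be_k,\qquad\tr\Delta(\Pi_0-\Pi_1)=(d^2-\nu)/c .
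\]
Let $M_i=\Delta+\Delta\Pi_i\Delta$. For $r\in\mathbb C^K$, put $g=((d-\theta)r)_k$. Then $r^H(M_0-M_1)r=|g|^2/c$.

Given $\tilde T_k$, the pair $(\tilde S_k,(\theta\tilde S)_k)$ has variances $\Gamma_{11}-1-\Gamma_{12}^2/\Gamma_{22}$ and $\nu-\nu^2/\Gamma_{22}$, and covariance $\nu\Gamma_{12}/\Gamma_{22}$. By \eqref{eq:Gamma} and Cauchy--Schwarz,
\[
r^HM_0r=\Gamma_{11}|r_k|^2-\frac{|(\theta r)_k+\Gamma_{12}r_k|^2}{\Gamma_{22}}=\frac{|cs_0r_k|^2}{c^2s_0}-\frac{|cs_0r_k-g|^2}{c^2s_0-\omega}\le\frac{|g|^2}\omega .
\]
Define
\[
V=(d-\theta)S^++(c-d)Y=(c-\theta)S^++(c-d)Z,\qquad F_k=\E[V_k|A_k,\Omega_k],\qquad\kappa=\frac{1-m}m .
\]
The two mean square errors in estimating $((d-\theta)S^+)_k$ satisfy $e_0\le\|V_k\|^2$ and $e_1=\|V_k\|^2-\|F_k\|^2$. Since $E_0\succeq E_1$,
\[
\tr(M_0E_0-M_1E_1)=\tr M_0(E_0-E_1)+\tr(M_0-M_1)E_1\le\frac{e_0-e_1}\omega+\frac{e_1}c .
\]
Using $1/\omega-1/c=1/(\kappa c)$, we obtain
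\begin{equation}
\frac1{2n\tan\varphi}\frac d{d\varphi}I(\Omega_k;A_k)\ge\frac{d^2-\nu}c-\frac{\|V_k\|^2}c-\frac{\|F_k\|^2}{\kappa c}. \label{eq:user}
\end{equation}

\emph{Coalition terms.} Up to a constant, $I(\Omega_k;B_k)=\mathsf h(O|\Omega_{-k})-\mathsf h(O|\Omega)$ with $O=(Y_{-k},Y'_{-k},L_k)$. Here $\Delta=-\ell\be_k\be_k^H\ell/\omega$. Given $\Omega$, we have $\Pi=0$, so the second entropy is nondecreasing in $\varphi$. Given $\Omega_{-k}$, we have $\Pi=x\be_k\be_k^Hx/c$. Then $\tr\Delta\Pi=-\omega/c$ and $\Delta+\Delta\Pi\Delta=-\ell\be_k\be_k^H\ell/(\kappa c)$. Therefore
\begin{equation}
\frac1{2n\tan\varphi}\frac d{d\varphi}I(\Omega_k;B_k)\le-\frac\omega c+\frac{\mmse((\ell S^+)_k|B_k)}{\kappa c}. \label{eq:coal}
\end{equation}

\subsection{Completing the Squares}

Let
\[
q_1=\frac{\alpha-m}{1-m},\qquad q_2=\kappa(cq_1-y).
\]
Both functions have mean zero, and \eqref{eq:cond} states that $|q_1|\le1$ on the support of $\mu$.

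By Lemma \ref{lem:sim}, coalition $k$ can simulate $T_{-k}$, and hence $F_{-k}$. It can therefore estimate $(\ell S^+)_k$ by $-\sum_{j\ne k}[(q_2)_{kj}Y_j+(q_1)_{kj}F_j]$. The omitted diagonal entries are $o(1)$, and $\|F\|^2=(F,V)=O(K)$. Combining \eqref{eq:user} and \eqref{eq:coal} gives
\begin{gather}
\frac{f'(\varphi)}{2\tan\varphi}\ge\frac{K\kappa(d^2-v)-Q}{\kappa c}-o(K), \label{eq:fprime}\\
Q=\kappa\|V\|^2+2(F,V)-\|F\|^2+\|\ell S^++q_2Y+q_1F\|^2. \nonumber
\end{gather}

The row $F_j$ is independent of $Z_i$ for $i\ne j$. We can thus write $F_j=(-\kappa c+\epsilon_j)Z_j+F_j^\perp$, with $\epsilon_j\in\mathbb C$ and $\E[F_j^\perp Z_i^H]=0$ for all $i$. Since $S^+$ is independent of $Z$, the form $Q$ splits into a part in $Z$ and a part in $(S^+,F^\perp)$.

In the first part, $Z_j$ contributes
\begin{multline*}
\kappa(c-d)^2+2(c-d)\re(\epsilon_j-\kappa c)-|\epsilon_j-\kappa c|^2+\av{|\epsilon_jq_1-\kappa y|^2}\\
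=\kappa(d^2-c^2)-\kappa^2(c^2-v)-(1-\av{q_1^2})|\epsilon_j|^2 .
\end{multline*}
The terms linear in $\epsilon_j$ cancel because $\kappa\av{q_1y}=(c-dm)/m=c+\kappa c-d$.

For the second part, work in an eigenbasis of $\bG$. Let $s$ and $\phi$ be the rows of $S^+$ and $F^\perp$ that belong to an eigenvalue $\lambda$. They contribute
\begin{equation}
\kappa(c-\theta)^2\|s\|^2+2(c-\theta)(\phi,s)-\|\phi\|^2+\|(\ell+q_2)s+q_1\phi\|^2. \label{eq:mode}
\end{equation}
If $\lambda=0$, then $s=0$ and $q_1=1$, so this vanishes. Otherwise, write $s=xu$ and $\phi=\kappa\tau\alpha u+g$. By \eqref{eq:point} and Lemma \ref{lem:aux},
\[
(c-\theta)x=\tau(1-\alpha),\qquad(\ell+q_2)x+\kappa q_1\tau\alpha=\kappa\tau,\qquad1-\alpha-\kappa\alpha+\kappa q_1=0 .
\]
The last identity removes the cross term, and \eqref{eq:mode} becomes
\[
(\kappa+\kappa^2)\tau^2(1-\alpha^2)\|u\|^2-(1-q_1^2)\|g\|^2=(\kappa+\kappa^2)c^2\xi\frac{\|s\|^2}\lambda-(1-q_1^2)\|g\|^2 .
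\]
At every eigenvalue, $-1-o(1)\le q_1\le1$. Where $q_1<-1$, $x$ is bounded away from zero, so the corresponding $\|g\|^2$ sum to $O(K)$. By \eqref{eq:powerplus} and $c^2\xi P=c^2-v$, the second part is at most $K(\kappa+\kappa^2)(c^2-v)+o(K)$.

Adding the two parts gives $Q\le K\kappa(d^2-v)+o(K)$. Hence $f'(\varphi)\ge-o(K)\tan\varphi$ by \eqref{eq:fprime}. The first expression in \eqref{eq:rot} and \eqref{eq:powerplus} also give $|f'(\varphi)|=O(K)$. Use the former bound on $[0,\pi/2-\epsilon]$ and the latter on the rest, and let $\epsilon\to0$ slowly. We obtain $f(0)\le f(\pi/2)+o(K)$.

Finally, $W_{-k}$ is decodable by coalition $k$. By Fano's inequality and secrecy, the first term on the right of \eqref{eq:f0} therefore tends to $\sum_kR_k$ as $n\to\infty$. With \eqref{eq:f1}, this gives $C_s\le-2K\ln m+o(K)$.

\section{Verification of Condition \eqref{eq:cond}}

Case (iii) is immediate, since $\alpha>0$ and $m\le1/2$.

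\subsection{The Case $1<\beta<2$}

Let $p=1/\beta$, $q=1-p$, and $\rho\to\infty$. We have $m\ge\av t\ge1-d$ and $c^2\ge v\ge qd^2$. Since $m<1$ is nonincreasing in $\rho$, $c$ stays bounded away from zero. Also $\xi\le1/P\to0$, so $\gamma^2=\xi(1-\alpha^2)/\lambda\to0$ uniformly on the positive part of the support.

Take a subsequence along which $(d,c)$ converges. On the positive part of the support, $x$ converges uniformly to $x_0=\min(1,d+c)$, and $\alpha=\gamma+y/c$ converges uniformly to $\alpha_0=(x_0-d)/c$. In the limit, \eqref{eq:means} gives $d=px_0$ and $c=px_0\alpha_0$. Hence $\alpha_0=\sqrt{q/p}$ and
\begin{equation}
m\to q+\sqrt{pq}=\frac{\beta-1+\sqrt{\beta-1}}\beta . \label{eq:minf}
\end{equation}
In the limit, $1-\alpha_0=(1-m)/p<2(1-m)$. So \eqref{eq:cond} holds for all large $\rho$.

\subsection{The Case $\beta\le1$}

We may assume that $m>1/2$. Put $r=c/d$, $a_d=\sqrt{1-d}$, $w=y/d$, and $w_\pm=[\pm w]^+$. Lemma \ref{lem:aux} gives $c\le a_d\le r\le1$. Since $m=c+\av{(1-x)\alpha}\le r+r^2$, we have $r>1/3$.

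By \eqref{eq:quad}, $\alpha$ and $t$ are functions of $x$, and so is $\lambda=\xi x/(\gamma t)$. Thus $x(\lambda)$ is injective, and it increases from $0$ to $\min(1,d+c)$. Extend $\alpha$ to $x\in[0,1]$ as the larger root of $p_x$. Its values at $x=0,d,1$ are $1$, $a_d$, and $(1-d)/c\ge a_d$. Its minimum $a\le a_d$ is therefore attained at an interior point $x_*$, and $x_*<d+c$ because $a<1$. The quadratic $x\mapsto p_x(a)$ has a double root there, so
\begin{equation}
x_*=\tfrac12(d+c/a)\ge d,\qquad(\alpha-a)(a+t)=\frac ac(x-x_*)^2. \label{eq:peak}
\end{equation}
Let $\zeta=(\alpha-a)/(1-a)$. It suffices to prove that $\av\zeta\le1/2$.

Let $\lambda_d\le\lambda_*$ correspond to $x=d$ and $x=x_*$, and put $u_d=\lambda/(\lambda+\lambda_d)$ and $u=\lambda/(\lambda+\lambda_*)$. We need four estimates.

\emph{(a) We have $\zeta\le(2u-1)^2$.} Let $\sigma=\sqrt{\lambda/\xi}$, $k(\alpha)=(1-d)/(c\alpha)-1$, and $D(\alpha)=2\alpha+1/r-1/\alpha$. By \eqref{eq:point}, $k(\alpha)x/t=x/c+\alpha-1/\alpha$, and hence
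\[
D(\alpha)=\gamma+k(\alpha)\frac xt=\sqrt{1-\alpha^2}\,\Big(\frac1\sigma+k(\alpha)\sigma\Big).
\]
At $x_*$ we have $D(a)=2\gamma>0$, so $k(a)=\xi/\lambda_*$. Since $k$ is decreasing,
\[
\frac{1-\alpha^2}{1-a^2}\ge4u(1-u)\frac{D(\alpha)^2}{D(a)^2}.
\]
On $[a,1]$ we have $0<D<4$ and $D'\ge3$, so $D^2/(1+\alpha)$ is increasing. Therefore $1-\zeta\ge4u(1-u)$.

\emph{(b) For $x\ge x_*$, we have $\zeta\le1.62\,w$.} By \eqref{eq:peak}, $\alpha-a\le y(1-d)/c\le wr$. Thus $\zeta\le wr/(1-r)$.

Since $t\ge1-x$, we also have $(\alpha-a)/y\le a(x-x_*)^2/[cy(a+1-x)]$. The factorization $p_{d+c}(z)=(z-1)(z+1-d-c)$ shows that $a+1-d-c>0$, and that this bound equals $(1-a)/c$ at $x=d+c$. The bound is increasing on $[x_*,d+c]$, so $\zeta\le w/r$. Finally, $\min\{r/(1-r),1/r\}<1.62$.

\emph{(c) We have $w_+\le u_d^2$ and $w_-\le(1-u_d)^2\le(1-u)^2$.} Indeed, $\gamma t=1-d-y(1+t/c)$, and $d(1+t/c)\ge d+1-x\ge1-d$. Thus $\lambda/\lambda_d=(1+w)/(1-sw)$ for some $s=s(\lambda)\ge1$. It follows that $w$ lies between $0$ and $2u_d-1$, which gives the claim.

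\emph{(d) We have $1.16\,(1-\zeta)\ge1-w_--u^2$.} We first show that
\begin{equation}
1-\alpha\ge(1-a_d)(1-w_--u^2), \label{eq:d}
\end{equation}
using $p_x(a_d)=y(1-a_dx/c)$. For $x\le d$, this expression is nonpositive, so $\alpha\ge a_d$. Then $1+t\le1+a_d-y/a_d\le(1+a_d)(1-y/c)$. Hence $1-\alpha=x(1-y/c)/(1+t)\ge(1-a_d)(1+w)$. For $d\le x\le x_*$, concavity of $x\mapsto p_x(a_d)$ gives $\alpha\le a_d$. For $x\ge x_*$, use (a) and $0\le2u-1\le u$. This proves \eqref{eq:d}.

Next, let $x_2=c/a_d$, so that $d\le x_2\le\min(1,d/a_d)$. By \eqref{eq:quad},
\[
(a_d-a)a_d\le p_{x_*}(a_d)\le\frac{(x_2-d)^2}{4x_2}.
\]
Therefore
\[
\frac{a_d-a}{1-a_d}\le\min\Big\{\frac{a_d^3}{4(1-a_d)},\frac{(1-a_d^2)(1-a_d)}{4a_d^2}\Big\}\le0.16,
\]
where we use the first term for $a_d\le0.62$ and the second otherwise. Together with \eqref{eq:d}, this proves (d).

We now use $\beta\le1$. With $\eta=\av u$, \eqref{eq:MP} gives
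\begin{equation}
\av{u(1-u)}\ge\frac{\eta(1-\eta)}{1+\eta},\qquad\av{u^2}\le\frac{2\eta^2}{1+\eta},\qquad\av{(1-u)^2}\le\frac{1-\eta}{1+\eta}. \label{eq:moments}
\end{equation}
The same bounds hold for $u_d$ with its own mean. Recall that $\av{w_+}=\av{w_-}$. There are three cases.
\begin{itemize}
\item If $0.18\le\eta\le0.69$, then $8\eta(1-\eta)\ge1+\eta$. Thus (a) gives $\av\zeta\le1/2$.
\item If $\eta>0.69$, then (a) and (b) give $\zeta\le(1-u)^2+1.62\,w_+$. By (c), $\av\zeta\le2.62\av{(1-u)^2}<0.49$.
\item If $\eta<0.18$, then $\av{u^2}<0.055$. By (c) and \eqref{eq:moments}, $\av{w_-}\le\min\{\av{u_d^2},\av{(1-u_d)^2}\}\le1/3$. Thus (d) gives $1-\av\zeta>0.61/1.16>1/2$.
\end{itemize}
In every case $\av\zeta\le1/2$, that is, $a\ge2m-1$. This proves \eqref{eq:cond}.

\end{document}
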